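\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Dickson's splitting conjecture]{Counterexamples to Dickson's splitting conjecture come from primitive Goldie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any ring such that the largest semiartinian submodule of each left $R$-module is a direct summand. We prove that, modulo its largest semiartinian left ideal, $R$ is a left Goldie ring with nilpotent Jacobson radical and with finitely many prime ideals, all of them primitive. Dickson's conjecture that $R$ is semiartinian follows for all exchange rings, semilocal rings, PI rings, Banach algebras and enveloping algebras of finite dimensional Lie algebras. We also prove that a splitting hereditary torsion class over any ring is closed under products, unless the ring has an unbounded prime Goldie factor. This settles the splitting problem for all hereditary torsion theories over PI rings and over von Neumann regular rings.
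\end{abstract}

\keywords{splitting problem, torsion theory, semiartinian, T-nilpotence, Goldie ring, profinite algebra}
\maketitle

\section*{Introduction}

The torsion subgroup of an abelian group need not be a direct summand. The splitting problem asks for which rings, and for which notions of torsion, the torsion part of every module is one. Rotman \cite{Rot} showed that for the usual torsion over a commutative domain this happens only over fields; see also Kaplansky \cite{K}. For the singular submodule the problem was studied by Cateforis and Sandomierski \cite{CS} and by Goodearl \cite{G}. One family of torsion classes is understood over every ring: the classes of all modules annihilated by an idempotent ideal, or equivalently the hereditary torsion classes which are closed under products. Those which split were classified by Nicol\'as and Saor\'{\i}n \cite{NS}. The difficulty lies with the classes which are not closed under products.

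The basic such case is the class of semiartinian modules, that is, of modules whose nonzero quotients all have nonzero socle. The largest semiartinian submodule of a module is its \emph{Dickson torsion}. Dickson's conjecture (see \cite{D,INT}) asserts that if the Dickson torsion of every left $R$-module splits off, then $R$ is left semiartinian, so that the splitting is trivial. For commutative rings and related classes we refer to the work of Teply \cite{T1,T2}. In general the conjecture is false: Cozzens \cite{Co} found simple principal ideal domains, not division rings, whose simple modules are injective. On the other hand, Iovanov, N\u ast\u asescu and Torrecillas \cite{INT} proved it for profinite algebras, by coalgebra methods. Iovanov \cite{I} completed the profinite case by showing that the Jacobson radical of a semiartinian profinite algebra is nilpotent.

These results leave open what the splitting property says about a general ring, and what separates the rings for which the conjecture holds from those of Cozzens. Our main result shows that every counterexample is an extension of a very special Goldie ring by a semiartinian ideal. No hypothesis is made on the ring.

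\begin{theorem}[Theorem \ref{t.dickson}]
Let $R$ be a ring and $L$ the Dickson torsion of ${}_RR$. The Dickson torsion splits off in all left $R$-modules if and only if $L$ is a direct summand of ${}_RR$ and the Dickson torsion splits off in all left modules over $B=R/L$. In this case $B$ is left Goldie, $\Jac(B)$ is nilpotent, $B$ has finitely many prime ideals, and every prime factor ring of $B$ is left primitive and left Goldie. If $R$ is not left semiartinian, one of these factor rings has zero socle.
\end{theorem}

In Theorem \ref{t.classes} we deduce Dickson's conjecture for exchange rings, semilocal rings, PI rings, complex Banach algebras and almost commutative algebras. Profinite algebras are exchange rings, so the theorem of \cite{INT} is a special case. Most of the argument does not depend on the choice of the torsion class, and it gives the following dichotomy.

\begin{theorem}[Theorem \ref{t.general}]
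Let $\Tt$ be a splitting hereditary torsion class of left modules over a ring $R$. Either $\Tt$ is closed under products, or $R$ has a prime left Goldie factor ring which is torsion-free and has a faithful cyclic torsion module.
\end{theorem}

The second alternative cannot occur over a PI ring, a von Neumann regular ring or a fully bounded noetherian ring. Over these rings, therefore, the list of \cite{NS} contains all splitting hereditary torsion theories. We do not classify the primitive Goldie rings over which the Dickson torsion splits; the examples at the end show that they need be neither simple nor noetherian.

The proofs rest on Proposition \ref{p.tree}: a countable direct limit of countably generated torsion-free modules has no nontrivial extensions by torsion modules, although it need not be torsion-free. This yields an ascending chain condition on the ring and a descending chain condition on the torsion modules, and the theorems come from combining the two. The module used in Proposition \ref{p.tree} is a simple instance of the tree modules of \v Saroch \cite{S}. The use of direct limits of free modules to obtain descending chain conditions goes back to Bass \cite{B}; Lemma \ref{l.dcc} is close to the work of Guil Asensio and Herzog on $\Sigma$-cotorsion rings \cite{GH}.

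\section{Splitting Torsion Theories}

Rings have an identity, modules are left modules, and ideals are two-sided. A ring is left Goldie if it has the ascending chain condition on left annihilators and contains no infinite direct sum of nonzero left ideals. By Goldie's theorem, a prime left Goldie ring has a simple artinian left quotient ring, and each of its essential left ideals, in particular each nonzero ideal, contains a regular element. A prime ring is \emph{left bounded} if every essential left ideal contains a nonzero ideal. We refer to \cite{MR} for these notions.

A \emph{hereditary torsion class} $\Tt$ is a class of $R$-modules closed under submodules, quotients, extensions and direct sums. Its members are called torsion modules. We write $t(X)$ for the largest torsion submodule of $X$, and call $X$ torsion-free if $t(X)=0$. Submodules and products of torsion-free modules are torsion-free, and $t(R)$ is an ideal. We call a module \emph{residually torsion} if it embeds in a product of torsion modules.

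The class $\Tt$ \emph{splits} if $t(X)$ is a direct summand of $X$ for all $X$, or equivalently if $\Ext^1_R(F,T)=0$ for all torsion-free $F$ and all torsion $T$. In that case the injective hull $E(T)$ of a torsion module is torsion, since $t(E(T))$ is an essential direct summand. For an ideal $I$, the torsion modules annihilated by $I$ form a hereditary torsion class over $R/I$, with the same functor $t$, and it splits if $\Tt$ does. We always give factor rings this torsion class, so all statements below apply to them too. An $R/I$-module is residually torsion over $R/I$ if and only if it is so over $R$.

\emph{Until Theorem \ref{t.general}, $\Tt$ is a fixed splitting hereditary torsion class over $R$.}

\begin{proposition}\label{p.tree}
Let $F_0\to F_1\to F_2\to\cdots$ be a sequence of countably generated torsion-free modules, with direct limit $Y$. Then $\Ext^1_R(Y,T)=0$ for every torsion module $T$.
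\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of finite binary sequences and $\Omega$ the set of infinite ones. Write $|s|$ for the length of $s\in\Sigma$, and $\beta|m$ for the initial segment of length $m$ of $\beta\in\Omega$. Put
$$G=\bigoplus_{s\in\Sigma}F_{|s|}\ \subseteq\ H=\prod_{s\in\Sigma}F_{|s|}.$$
For $x\in F_n$ and $\beta\in\Omega$, let $x_\beta\in H$ be the element whose coordinate at $\beta|m$ is the image of $x$ in $F_m$ for each $m\geq n$, and whose other coordinates are zero. The maps $x\mapsto x_\beta+G$ are compatible with the transition maps, so they define $\varphi_\beta:Y\to H/G$.

The sum of the $\varphi_\beta$ is an injective map $Y^{(\Omega)}\to H/G$. Indeed, suppose $\sum_{i=1}^r(x_i)_{\beta_i}\in G$, where the $\beta_i$ are distinct and $x_i\in F_n$. For large $m$ the sequences $\beta_i|m$ are distinct, and the coordinate of this sum at $\beta_i|m$ is the image of $x_i$ in $F_m$. Hence this image is zero for large $m$, and $x_i$ represents $0$ in $Y$.

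We thus have a module $G\subseteq X\subseteq H$ with $X/G\cong Y^{(\Omega)}$. Since $X$ is torsion-free and $T^{(\Omega)}$ is torsion, the connecting map
$$\partial:\Hom_R(G,T^{(\Omega)})\longrightarrow\Ext^1_R(Y^{(\Omega)},T^{(\Omega)})=\prod_{\beta\in\Omega}\Ext^1_R(Y,T^{(\Omega)})$$
is surjective. Let $i_\beta$ and $p_\beta$ be the injections and projections of $T^{(\Omega)}$. Given $\xi\in\Ext^1_R(Y,T)$, choose $g:G\to T^{(\Omega)}$ with $\partial(g)=((i_\beta)_*\xi)_\beta$. As $G$ is countably generated and $\Omega$ is uncountable, $p_\beta g=0$ for some $\beta$. Then $(p_\beta)_*\partial(g)=0$ by naturality. The $\beta$-component of this element is $(p_\beta i_\beta)_*\xi=\xi$, so $\xi=0$.
\end{proof}

We now derive the two chain conditions.

\begin{lemma}\label{l.acc}
Let $K_1\subseteq K_2\subseteq\cdots$ be left ideals of $R$ such that each $R/K_n$ is torsion-free. Then for all large $n$, the module $K_{n+1}/K_n$ has no nonzero torsion subquotient.
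\end{lemma}
\begin{proof}
Suppose that $K_{n+1}/K_n$ has a torsion subquotient $T_n\neq0$ for all $n$ in an infinite set. Let $K=\bigcup_nK_n$. For each $n$ in this set, injectivity gives a nonzero map $g_n:K\to E(T_n)$ which vanishes on $K_n$. Every element of $K$ is killed by almost all the $g_n$, so they define a map $g$ from $K$ to the torsion module $T=\bigoplus_nE(T_n)$. Since $R/K=\varinjlim R/K_n$, Proposition \ref{p.tree} shows that $g$ extends to $R$. The image of the extension is cyclic, so it lies in a finite sum of the $E(T_n)$. This is impossible, since all the $g_n$ are nonzero.
\end{proof}

\begin{lemma}\label{l.dcc}
Assume that $R$ is torsion-free, and let $a_1,a_2,\ldots\in R$. Then for all large $n$, the equality $a_1\cdots a_{n-1}T=a_1\cdots a_nT$ holds for every torsion module $T$. In particular, every torsion factor ring of $R$ is left perfect.
\end{lemma}
\begin{proof}
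Otherwise there are torsion modules $T_n$ and elements $u_n\in T_n$ such that $a_1\cdots a_{n-1}u_n\notin a_1\cdots a_nT_n$ for infinitely many $n$. Let $Y$ be the direct limit of $R\to R\to\cdots$, where the $n$-th map is right multiplication by $a_n$. Then $Y$ is the quotient of a free module with basis $(e_n)_n$ by the free submodule with basis $(e_n-a_ne_{n+1})_n$. By Proposition \ref{p.tree} we have $\Ext^1_R(Y,\bigoplus_nT_n)=0$. Hence there are $x_1,x_2,\ldots\in\bigoplus_nT_n$ with $x_n-a_nx_{n+1}=u_n$ for all $n$, and so
$$x_1=u_1+a_1u_2+\dots+a_1\cdots a_{n-1}u_n+a_1\cdots a_nx_{n+1}.$$
For large $n$ the component of $x_1$ in $T_n$ is zero. Taking this component on both sides gives $a_1\cdots a_{n-1}u_n\in a_1\cdots a_nT_n$, a contradiction.

If $R/I$ is a torsion factor ring, the choice $T=R/I$ shows that it has the descending chain condition on principal right ideals. It is then left perfect by Bass's theorem \cite{B}.
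\end{proof}

\begin{proposition}\label{p.goldie}
Let $B$ be a nonzero factor ring of $R$ which is torsion-free and residually torsion. Then $B$ is left Goldie, and it has a prime factor ring which is again torsion-free and residually torsion.
\end{proposition}
\begin{proof}
Every nonzero submodule of a product of copies of $B$ is torsion-free and has a nonzero torsion quotient. If $K$ is the left annihilator of a subset $Z$ of $B$, then $B/K$ embeds in $B^Z$. Hence Lemma \ref{l.acc} gives the ascending chain condition on left annihilators.

Suppose that $I_1\oplus I_2\oplus\cdots$ is a direct sum of nonzero left ideals of $B$. Put $H_n=I_1\oplus\dots\oplus I_n$ and define $K_n$ by $K_n/H_n=t(B/H_n)$. The $K_n$ form an ascending chain, and each $B/K_n$ is torsion-free. The module $I_{n+1}\cap K_n$ is torsion-free and embeds in $K_n/H_n$, so it is zero. Thus $I_{n+1}$ embeds in $K_{n+1}/K_n$. As $I_{n+1}$ has a nonzero torsion quotient, this contradicts Lemma \ref{l.acc}. So $B$ is left Goldie.

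Finally, choose a nonzero left ideal $I$ whose left annihilator $P$ is maximal. Then $P$ is a proper ideal. If $U,V$ are ideals with $UV\subseteq P$ and $VI\neq0$, the left annihilator of $VI$ contains $P+U$, so $U\subseteq P$. Hence $P$ is prime. The ring $B/P$ embeds in $B^I$ as a module, so it has the required properties.
\end{proof}

\begin{proposition}\label{p.prime}
Let $A$ be a prime factor ring of $R$ which is torsion-free and residually torsion.\\
(i) There is a regular element $c\in A$ such that $cdT=cT$ for all regular $d\in A$ and all torsion $A$-modules $T$.\\
(ii) This element annihilates every unfaithful torsion $A$-module.\\
(iii) $A$ has a faithful cyclic torsion module, and $A$ is not left bounded.\\
(iv) If all torsion modules are semiartinian, then $A$ has a faithful simple torsion module, and $A$ has zero socle.
\end{proposition}
\begin{proof}
(i) If no regular element has this property, we can choose regular elements $a_1,a_2,\ldots$ successively so that, for each $n$, we have $a_1\cdots a_{n-1}T\neq a_1\cdots a_nT$ for some torsion $T$. This contradicts Lemma \ref{l.dcc}.

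(ii) By Proposition \ref{p.goldie}, $A$ is left Goldie. So the annihilator of an unfaithful torsion module $T$ contains a regular element $d$, and $cT=cdT=0$.

(iii) Since $A$ is residually torsion, there is a left ideal $K$ such that $A/K$ is torsion and $c\notin K$. By (ii), $A/K$ is faithful, so $K$ contains no nonzero ideal. A left ideal which meets $K$ trivially embeds in $A/K$, so it is both torsion and torsion-free. Hence $K$ is essential.

(iv) Let $M=AcA$, and suppose that all simple torsion $A$-modules are unfaithful. For a torsion $A$-module $T$, let $T'=\{x\in T\mid Mx=0\}$. If $T'\neq T$, then $T/T'$ has a simple submodule $T''/T'$, and $M^2T''=0$ by (ii). Since $M^2\neq0$, the module $T''$ is unfaithful. By (ii) again $MT''=0$, which is false. So $M$ annihilates every torsion $A$-module, contrary to (iii).

Thus there is a faithful simple torsion module $S$. A minimal left ideal $I$ of $A$ would satisfy $IS\neq0$, and so $I\cong S$. This is impossible since $A$ is torsion-free.
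\end{proof}

\begin{theorem}\label{t.general}
Let $\Tt$ be a splitting hereditary torsion class over a ring $R$. Then exactly one of the following holds.\\
(a) $\Tt$ is the class of modules annihilated by an idempotent ideal of $R$. In particular, it is closed under products.\\
(b) $R$ has a prime left Goldie factor ring $A$ which is torsion-free and has a faithful cyclic torsion module.\\
In case (b), $A$ is not left bounded. If moreover all torsion modules are semiartinian, then $A$ is left primitive with zero socle.
\end{theorem}
\begin{proof}
Let $N$ be the intersection of the annihilators of all torsion modules. Then $R/N$ is residually torsion. If $R/N$ is torsion, then $\Tt$ is the class of all $R/N$-modules. It contains $R/N^2$, being closed under extensions, so $N=N^2$ and (a) holds.

Otherwise, the quotient $B$ of $R/N$ by $t(R/N)$ is a nonzero torsion-free ring. As a module it is isomorphic to a direct summand of $R/N$, so it is residually torsion. Propositions \ref{p.goldie} and \ref{p.prime} now give (b).

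Any ring $A$ as in (b) embeds in a product of copies of its faithful torsion module. Hence (b) excludes (a), and the last assertions follow from Proposition \ref{p.prime}.
\end{proof}

\begin{corollary}\label{c.bounded}
Let $R$ be a PI ring, a left fully bounded noetherian ring, or a $\pi$-regular ring (for example a von Neumann regular ring or an algebraic algebra). Then every splitting hereditary torsion class over $R$ is the class of modules annihilated by an idempotent ideal.
\end{corollary}
\begin{proof}
It suffices to see that prime left Goldie factor rings of $R$ are left bounded. Prime PI rings are bounded \cite[Section 13.6]{MR}, and in the second case this is the definition. In a $\pi$-regular ring every element $d$ satisfies $d^n\in d^nRd^n$ for some $n$, so regular elements of its factor rings are invertible. A prime left Goldie factor then has no proper essential left ideal.
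\end{proof}

For instance, let $R$ be a left nonsingular ring of one of these kinds, and suppose that the singular submodule of every module splits off. Then $R$ has a smallest essential left ideal, that is, it has essential socle. For commutative domains this is Rotman's theorem. For commutative rings in general, the list of splitting classes takes the following explicit form. Recall that an ideal $M$ of a commutative ring is pure if $x\in Mx$ for all $x\in M$, or equivalently if $R/M$ is flat.

\begin{corollary}
The splitting hereditary torsion classes over a commutative ring $R$ are the classes of all $R/M$-modules, where $M$ is a pure ideal for which there is an idempotent $e$ such that $eM=0$ and $R/(M+Re)$ is a finite, possibly empty, product of fields.
\end{corollary}
\begin{proof}
By Corollary \ref{c.bounded}, a splitting class consists of the $R/M$-modules for an idempotent ideal $M$. If $X=t(X)\oplus F$, then $MX\subseteq F$, so $t(X)\cap MX=0$. Taking $X=R/Mx$ with $x\in M$ gives $x\in Mx$, so $M$ is pure. Write $t(R)=Re$ with $e$ idempotent. Then $eM=0$, and on passing to $R/Re$ we may assume that $R$ is torsion-free.

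By Lemma \ref{l.dcc}, $R/M$ is perfect. If $I\supseteq M$ is an ideal, then $\Hom_R(I,-)$ is exact on torsion modules, so $I/MI=I/M$ is projective over $R/M$. Hence the annihilator of each element of $R/M$ is generated by an idempotent, and $R/M$ is reduced. A reduced commutative perfect ring is a finite product of fields.

Conversely, let $M$ and $e$ be as stated. All modules over $Re$ are torsion. The torsion modules over $R(1-e)$ are the modules over a flat semisimple factor ring, so they are injective. Hence the class splits.
\end{proof}

We now turn to the Dickson torsion. Suppose that it splits over a ring $R$. Every module embeds in a product of injective hulls of simple modules, so every module is residually torsion. Also, every nonzero module has a simple subquotient. Lemma \ref{l.acc} therefore gives the ascending chain condition on the left ideals $K$ for which $R/K$ has zero socle.

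\begin{theorem}\label{t.dickson}
Let $R$ be a ring, $L$ the Dickson torsion of ${}_RR$, and $B=R/L$. The Dickson torsion splits over $R$ if and only if $L$ is a direct summand of ${}_RR$ and the Dickson torsion splits over $B$. If this is so, then:\\
(i) $B$ is left Goldie.\\
(ii) $\Jac(B)$ is nilpotent.\\
(iii) Every prime factor ring of $B$ is either simple artinian, or a left primitive left Goldie ring with zero socle and with a smallest nonzero ideal. The second kind occurs unless $R$ is left semiartinian.\\
(iv) $B$ has finitely many prime ideals.
\end{theorem}
\begin{proof}
The two conditions are clearly necessary. Assume that they hold, and let $F$ be a torsion-free and $T$ a torsion $R$-module. The submodule $LF$ is torsion, so $F$ is a $B$-module. Since $B$ is projective as a left $R$-module, a projective resolution of $F$ over $B$ is also one over $R$. Hence $\Ext^1_R(F,T)=\Ext^1_B(F,T')$, where $T'=\{x\in T\mid Lx=0\}$, and this group is zero.

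Now assume that the Dickson torsion splits. We may suppose that $B\neq0$, that is, $R$ is not left semiartinian. Then (i) follows from Proposition \ref{p.goldie}.

(ii) Let $J=\Jac(B)$. We first show that $J$ is T-nilpotent. Given $a_1,a_2,\ldots\in J$, Lemma \ref{l.dcc} provides $n$ such that $a=a_1\cdots a_n$ satisfies $aT=aa_{n+1}T$ for all semiartinian $B$-modules $T$. Suppose $a\neq0$. Since $B$ is residually torsion, $aT\neq0$ for some semiartinian $T$. Let $(T_\alpha)_\alpha$ be the Loewy series of $T$, starting with $T_0=0$, and let $\alpha$ be least with $aT_\alpha\neq0$. Then $\alpha=\beta+1$ is a successor, $JT_\alpha\subseteq T_\beta$, and
$$aT_\alpha=aa_{n+1}T_\alpha\subseteq aT_\beta=0.$$
This contradiction shows that $a_1\cdots a_n=0$.

By (i), there is $m$ such that $J^m$ and $J^{m+1}$ have the same left annihilator. So whenever $bJ^m\neq0$, there is $a'\in J$ with $ba'J^m\neq0$. If $J^m\neq0$, starting from $b=1$ we get a sequence in $J$ with $a_1\cdots a_n\neq0$ for all $n$. Hence $J^m=0$.

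For the remaining parts, given an ideal $I$ of $B$, define the ideal $\overline I$ by $\overline I/I=t(B/I)$. We claim:
\begin{itemize}
\item[$(*)$] only finitely many prime ideals contain $I$ but not $\overline I$, and their factor rings are simple artinian.
\end{itemize}
Put $C=B/I$ and write $t(C)=Ce$ with $e$ idempotent. As $Ce$ is an ideal, $eC(1-e)=0$. So a prime ideal of $C$ which does not contain $Ce$ contains $1-e$. The ring $C/C(1-e)C$ is a quotient of the module $Ce$, so it is torsion, and it is left perfect by Lemma \ref{l.dcc} applied to $B$. The radical of a left perfect ring is T-nilpotent and hence lies in every prime ideal. So such a ring has finitely many prime ideals, all with simple artinian factor. This proves $(*)$.

(iii) Let $P$ be a prime ideal of $B$ and $A=B/P$. If $P\neq\overline P$, then $A$ is simple artinian by $(*)$. If $P=\overline P$, then $A$ has zero socle, and it is left Goldie and left primitive by Propositions \ref{p.goldie} and \ref{p.prime}. Let $c\in A$ be as in Proposition \ref{p.prime}. For any nonzero ideal $U$ of $A$, the module $A/U$ embeds in a product of torsion $A/U$-modules. These are unfaithful over $A$, so $c\in U$. Thus $AcA$ is the smallest nonzero ideal of $A$. A prime ideal with $P=\overline P$ exists by Proposition \ref{p.goldie}.

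(iv) Suppose that $B$ has infinitely many prime ideals. By the ascending chain condition noted before the theorem, there is an ideal $I$ which is maximal among the ideals that satisfy $I=\overline I$ and lie in infinitely many prime ideals. If $U$ is an ideal properly containing $I$, then $\overline U$ lies in finitely many prime ideals by maximality, and so does $U$ by $(*)$. Consequently $I$ cannot contain a product of two such ideals, that is, $I$ is prime. By (iii), $B/I$ has a smallest nonzero ideal $U/I$. All prime ideals which properly contain $I$ contain $U$, so they are finite in number, a contradiction.
\end{proof}

We can now give classes of rings for which Dickson's conjecture holds. Call an algebra over a field \emph{almost commutative} if it has an exhaustive filtration $R_0\subseteq R_1\subseteq\cdots$ by finite dimensional subspaces such that $\gr R$ is commutative and finitely generated. Weyl algebras and enveloping algebras of finite dimensional Lie algebras are examples. We use two facts on exchange rings from \cite{N}: their factor rings are exchange rings, and each of their left ideals not contained in the radical contains a nonzero idempotent.

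\begin{theorem}\label{t.classes}
Let $R$ be a ring of one of the following kinds:\\
(1) a ring whose left primitive factor rings are artinian, for example a semilocal ring or a PI ring;\\
(2) an exchange ring;\\
(3) a complex Banach algebra;\\
(4) an almost commutative algebra.\\
Then every splitting hereditary torsion class which consists of semiartinian $R$-modules is closed under products. In particular, the Dickson torsion splits over $R$ if and only if $R$ is left semiartinian.
\end{theorem}
\begin{proof}
The last statement follows from the first, since $R$ is residually torsion when the Dickson torsion splits. Suppose that the first statement fails. By Theorem \ref{t.general} and Proposition \ref{p.prime}, $R$ has a prime left Goldie factor ring $A$ with zero socle, a faithful simple $A$-module $S$, and a regular element $c\in A$ such that
$$cdS=cS\quad\text{for all regular }d\in A.\eqno(\dagger)$$
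This already excludes (1).

(2) The ring $A$ has a uniform left ideal $I$, and $\Jac(A)=0$. So every nonzero left ideal inside $I$ contains a nonzero idempotent $e$. As $Ae$ is a direct summand of $I$, it equals $I$. Thus $I$ is minimal, a contradiction.

For the other two cases, let $\Bbbk$ be the ground field, $Q$ the simple artinian quotient ring of $A$, and $n$ the length of ${}_QQ$. Let $y\in A$. As $p$ runs through the monic irreducible polynomials over $\Bbbk$, the left annihilators in $Q$ of the elements $p(y)$ form a direct sum. Hence $p(y)$ is invertible in $Q$, and so regular in $A$, for all but at most $n$ of these $p$.

(3) Maximal left ideals of $R$ are closed, so $S$ is a Banach space on which $A$ acts by bounded operators. Let $Z=\{s\in S\mid cs=0\}$. A primitive ring which contains a nonzero operator of finite rank has nonzero socle, so $cS$ is infinite dimensional over the division ring $\Delta=\End_A(S)$. Choose $s_0,\dots,s_n\in S$ such that the $cs_j$ are independent over $\Delta$. By the density theorem there is $u\in A$ with $ucs_j=js_j$ for all $j$. The element $y=uc$ annihilates $Z$, so it induces a bounded operator $\overline y$ on the Banach space $S/Z$, and $0,1,\dots,n$ are eigenvalues of $\overline y$.

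If $y-\lambda$ is regular, then $(\dagger)$ gives $S=(y-\lambda)S+Z$. Thus $\overline y-\lambda$ is surjective for all but at most $n$ scalars $\lambda$. It is never surjective for $\lambda$ in the boundary of the spectrum of $\overline y$, so this boundary has at most $n$ points. A compact subset of the plane with finite boundary equals its boundary. So the spectrum has at most $n$ points, a contradiction.

(4) The algebra $A$ is almost commutative, hence noetherian on both sides, so its regular elements also satisfy the right Ore condition. Let $S'=\bigcap_d dS$, where $d$ runs through the regular elements. Given $a\in A$ and a regular $d$, write $ad'=da'$ with $d'$ regular. Then $aS'\subseteq ad'S\subseteq dS$, so $S'$ is a submodule. For $a=c$, the same equation and $(\dagger)$ give $cS=cd'S\subseteq dS$. Hence $0\neq cS\subseteq S'$, so $S'=S$. Thus $dS=S$ for all regular $d$.

Filter $S$ by $S_m=A_ms$, where $0\neq s\in S$. Then $\gr S$ is a finitely generated graded $\gr A$-module. By graded prime avoidance, there is a homogeneous element of positive degree outside all those associated primes of $\gr S$ which do not contain $(\gr A)_+$. It acts injectively on $\gr S$ in large degrees. Lift it to $y\in A$, and choose a nonconstant polynomial $p$ such that $d=p(y)$ is regular. There is then $r>0$ such that $d$ raises the degree of every element of $S$ of large degree by exactly $r$. Since $dS=S$, we get $S_m\subseteq dS_{m-r}$, and so $\dim S_m\leq\dim S_{m-r}$, for all large $m$. Hence $S$ is finite dimensional, and so is $A$. This is impossible since $A$ has zero socle.
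\end{proof}

A ring which is von Neumann regular modulo its radical, and in which idempotents lift, is an exchange ring \cite{N}. So case (2) covers all regular rings, all one-sided self-injective rings and all profinite algebras. For profinite algebras it recovers the theorem of \cite{INT}, and by \cite{I} the radical is then nilpotent.

We conclude with two examples. The first shows that the exceptional factor rings in our theorems do occur, and the second that ``Goldie'' cannot be improved to ``noetherian''.

\begin{example}\label{e.cozzens}
Let $(K,\delta)$ be a universal differential field of characteristic zero, and $A=K[y;\delta]$ its ring of differential operators. Cozzens \cite{Co} proved that $A$ is a simple principal left and right ideal domain, and that its only simple module $K=A/Ay$ is injective. A module which is torsion in the usual sense is therefore a direct sum of copies of $K$, and is injective. So the Dickson torsion splits over $A$, and case (b) of Theorem \ref{t.general} holds. In contrast, the Weyl algebras in characteristic zero satisfy conditions (i)--(iv) of Theorem \ref{t.dickson}, but the Dickson torsion does not split over them, by Theorem \ref{t.classes}.
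\end{example}

\begin{example}
Keep the notation of Example \ref{e.cozzens}, and put $M=Ay$ and $R=\QQ+M$. Subrings of idealizers such as this one are familiar from the singular splitting problem; see \cite{G}. The ring $R$ is a left Ore domain with the same quotient division ring $D$ as $A$, and $M$ is an ideal of $R$ with $R/M=\QQ$. We show that $R$ is not left noetherian and that the Dickson torsion splits over $R$.

The field of constants $C\subseteq K$ is annihilated by $M$ and has infinite dimension over $\QQ$. For $v\in K\setminus C$ we have $Mv=A\delta(v)=K$. So the $R$-module $K$ is cyclic and semiartinian but not noetherian, and $R$ is not left noetherian.

Let $T$ be an $R$-module which is torsion in the usual sense. The kernel and cokernel of $M\otimes_RT\to T$ are annihilated by $M$. Hence $M\otimes_RT$ is a torsion $A$-module, so it is a direct sum of copies of $K$, and $T$ is semiartinian. Conversely, simple $R$-modules are torsion. Thus the Dickson torsion is the usual one. Let $F$ be torsion-free. By the description of $T$ just given, the equality $\Ext^1_R(F,T)=0$ follows from two statements:
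\begin{enumerate}
\item[(a)] $\Ext^1_R(F,V)=\Ext^2_R(F,V)=0$ for every $R/M$-module $V$;
\item[(b)] $\Ext^1_R(F,X)=0$ for every injective $A$-module $X$.
\end{enumerate}

For (a), note that $\Tor_1^R(R/M,F)$ is the kernel of the $A$-linear map $M\otimes_RF\to D\otimes_RF$. It is an $A$-module annihilated by $M$, so it is zero because $A$ is simple. Applying this to a syzygy of $F$ gives $\Tor^R_2(R/M,F)=0$. Now (a) follows from $\Ext^i_R(F,V)=\Hom_\QQ(\Tor_i^R(R/M,F),V)$.

For (b), write $1=\sum_ia_iyb_i$ in $A$. The formula $a=\sum_i(aa_iy)b_i$ and the dual basis lemma show that $A$ is a projective left $R$-module. So the torsion-free $A$-modules $M$ and $MF$ are flat over $R$. In particular $A\otimes_RM$ embeds in $D\otimes_RM=D$, whence $\Tor_1^R(A,R/M)=0$. The exact sequence $0\to MF\to F\to F/MF\to0$ now gives $\Tor_1^R(A,F)=0$. Therefore $\Ext^1_R(F,X)=\Hom_A(\Tor_1^R(A,F),X)=0$.
\end{example}

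\end{document}
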